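\documentclass[journal,onecolumn,letterpaper,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rem}{\smallskip\noindent\underline{\textbf{Remark:}} }

\begin{document}
\title{Sequential anomaly detection under sampling constraints: optimality up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
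The sequential identification of anomalous data sources is considered, given bounds $\ell\le u$ on their number, familywise error levels $\alpha,\beta$, and a bound on the average number of observations per time instance. Existing policies attain the minimum expected stopping time up to $o(h)$, where $h=|\log(\alpha\wedge\beta)|$. It is shown here that, for every sampling budget, a single policy attains this minimum up to an additive constant under all subsets of anomalous sources simultaneously. When $\ell<u$, this requires only finite Kullback--Leibler divergences and $(\alpha\vee\beta)h=O(1)$. When $\ell=u$, it requires an $x\log x$ moment of the log-likelihood ratios, and without this moment the loss is $o(\log h)$. Counterexamples show that neither condition can be weakened in general, that the rate $o(\log h)$ cannot be improved, and that the constant cannot be replaced by $o(1)$. Under finite variances, the correction to the first-order approximation is shown to be either bounded or of exact order $\sqrt h$, and explicit policies are given in the former case.
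\end{abstract}

\section{Introduction}
A system that watches many channels, sensors or network links can rarely afford to read all of them all the time. If its task is to find those that behave abnormally, it has to decide which ones to read next, when to stop, and which ones to flag. This problem, known as \emph{sequential anomaly detection} \cite{CZ,HCZ}, descends from the sequential design of experiments \cite{Chernoff,KS,NAV}.

We work in the framework of Tsopelakos and Fellouris \cite{TF}. The number of anomalous sources lies between $\ell$ and $u$, the two familywise error probabilities are at most $\alpha$ and $\beta$, and the expected number of observations is at most $K$ times the expected stopping time. Let $\cJ_A$ be the smallest possible expected stopping time when $A$ is the anomalous subset, and let $h:=|\log(\alpha\wedge\beta)|$. The main result of \cite{TF} is that, if $|\log\alpha|/|\log\beta|$ has a positive finite limit, then certain probabilistic sampling rules attain $\cJ_A+o(h)$ for every $A$. Stronger optimality is posed there as an open problem.

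Later work has treated ordering rules \cite{TFord}, generalized error metrics \cite{TFgen}, composite hypotheses \cite{TFM} and asynchronous decisions \cite{XF}, in each case to first order. We know of two settings with finer results. Keener \cite{Keener} and Lalley and Lorden \cite{LL} obtained second-order efficient procedures in certain cases of the Bayesian design problem, where one experiment is performed at each time instance. Closest to the present work, Liu and Song \cite{LS} proved that when \emph{all sources are sampled at all times} and the log-likelihood ratios have \emph{finite variances}, several known procedures attain $\cJ_A+O(1)$. They also found the second term of $\cJ_A$ in that setting.

Our goal is to settle the question for every $\ell$, $u$ and $K$. We study the \emph{regret} $\cR$, the smallest $x$ for which one policy attains $\cJ_A+x$ under every $A$. Our first main result (Theorem \ref{th:main}) assumes only finite Kullback--Leibler divergences, and imposes no relation between $\alpha$ and $\beta$. It states that
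\[
\cR\le C\bigl(1+\log^+((\alpha\vee\beta)h)\bigr)\quad\text{if }\ell<u,
\qquad
\cR\le C\bigl(1+\Psi(h)\bigr)\quad\text{if }\ell=u.
\]
Here $\Psi(h)$ is a truncated $x\log x$ moment of the log-likelihood ratios, and it is always $o(\log h)$. Thus, under exactly the hypotheses of \cite{TF}, the error $o(h)$ becomes $O(1)$ when $\ell<u$ and $o(\log h)$ when $\ell=u$. It is $O(1)$ in the latter case too if the $x\log x$ moment is finite.

Our second main result (Theorems \ref{th:sharp} and \ref{th:moment}) is that these conclusions are sharp in general. In particular, bounded regret can be impossible when $\ell=u$ and only the Kullback--Leibler divergences are finite. This does not happen under full sampling.

Finally, under finite variances we determine the order of the second term of $\cJ_A$ in every setup (Theorem \ref{th:exp}), and we show that the probabilistic rules of \cite{TF} can have regret of order at least $\sqrt h$. The policy behind Theorem \ref{th:main} is assembled from near-optimal solutions of control problems in which $A$ is known. We give these solutions explicitly in many setups, but not in all.

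In Section \ref{sec:form} we state the problem, and in Section \ref{sec:pol} we construct the policies. Section \ref{sec:opt} contains the optimality theory and Section \ref{sec:expl} the explicit results. We conclude in Section \ref{sec:con}. The longer proofs are in the Appendices.

As for notation, $[M]:=\{1,\dots,M\}$, $x^+:=x\vee0$, $\log^+x:=\log(x\vee1)$, and $\triangle$ is the symmetric difference. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on $M,\ell,u,K$, the densities, and the constants $C_0$ and $r$ where these appear, but never on $\alpha$ or $\beta$.

\section{Problem formulation}\label{sec:form}
There are $M$ independent sources. The successive observations \emph{taken} from source $i$ are iid and are denoted by $X_i(1),X_i(2),\dots$. Numbering them in this way, rather than by time, does not change the law of what a policy sees. Their density with respect to a measure $\nu_i$ is $f_{1i}$ if the source is anomalous and $f_{0i}$ otherwise. With $g_i:=\log(f_{1i}/f_{0i})$, our only standing assumption is
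\begin{equation}\label{KL}
I_i:=\int g_if_{1i}\,d\nu_i\in(0,\infty),\qquad J_i:=-\int g_if_{0i}\,d\nu_i\in(0,\infty).
\end{equation}
The anomalous subset belongs to $\cP:=\{A\subseteq[M]:\ell\le|A|\le u\}$, where $0\le\ell\le u\le M$, and $0<\ell<M$ if $\ell=u$. We set $Q:=|\cP|$, and we write $\Pro_A$ and $\Exp_A$ when the anomalous subset is $A$. The sets $A$ and $A^c$ are the two \emph{sides} of $A$.

At each time instance a \emph{policy} takes one observation from each source in a possibly empty set. It stops at a time $T\le\infty$ and then declares a set $\Delta\in\cP$. All its choices are based on past observations and independent randomization. By sufficiency, we may assume that the observations are used only through the numbers $g_i(X_i(k))$. Let $N_i(n)$ be the number of observations from source $i$ up to time $n$, and let $N_i:=N_i(T)$ and $N:=\sum_iN_i$.

For $\alpha,\beta\in(0,1/3]$ and $K\in(0,M]$, the class $\cC$ consists of the policies that satisfy, for every $A\in\cP$,
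\begin{gather}
\Pro_A(T<\infty,\ \Delta\setminus A\ne\emptyset)\le\alpha,\qquad
\Pro_A(T<\infty,\ A\setminus\Delta\ne\emptyset)\le\beta,\label{err}\\
\Exp_A[N]\le K\,\Exp_A[T].\label{samp}
\end{gather}
The two events in \eqref{err} are a \emph{false alarm} and a \emph{missed detection}. They coincide when $\ell=u$, in which case we take $\alpha=\beta$ without loss of generality. We set $a:=|\log\beta|$, $b:=|\log\alpha|$, $h:=a\vee b$, and
\[
\cJ_A:=\inf_{\cC}\Exp_A[T],\qquad
\cR:=\inf_{\cC}\max_{A\in\cP}\bigl(\Exp_A[T]-\cJ_A\bigr).
\]

\section{A family of policies}\label{sec:pol}
In this section we show how to merge policies, each designed for one subset, into a single policy that is almost as good as each of them.

\subsection{Log-likelihood ratio statistics}
For $D\in\cP$, let $S_i^D(k)$ equal $\sum_{j\le k}g_i(X_i(j))$ if $i\in D$, and the negative of this sum if $i\notin D$. For a given policy, let $Y_i^D:=S_i^D(N_i)$. When we work under $\Pro_A$, we omit the superscript $A$. Then $S_i$ is a random walk with drift $\kappa_i>0$, where $\kappa_i:=I_i$ for $i\in A$ and $\kappa_i:=J_i$ otherwise. We set $\tau_i(y):=\inf\{k\ge0:S_i(k)\ge y\}$. For every event $F\subseteq\{T<\infty\}$ that is determined at time $T$,
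\begin{equation}\label{com}
\Pro_{A'}(F)=\Exp_A\bigl[e^{-\Lambda_{A,A'}};F\bigr],\qquad \Lambda_{A,A'}:=\sum_{i\in A\triangle A'}Y_i^A .
\end{equation}
The \emph{cost} of a policy $\pi$ is
\[
\cost_A(\pi):=\max\{\Exp_A[T],\ \Exp_A[N]/K\}.
\]
It equals $\Exp_A[T]$ when $\pi\in\cC$.

\subsection{Specialists and monitors}
A \emph{$D$-specialist} is a policy that satisfies \eqref{err} and, under every $\Pro_A$ with $A\ne D$, stops with probability at most $1/h$. It need not satisfy \eqref{samp}. A set $B$ \emph{separates} $D$ if it meets $A\triangle D$ for every $A\in\cP\setminus\{D\}$.

A \emph{monitor} for a $D$-specialist consists of
\begin{itemize}
\item numbers $\mu(k)\ge0$, $k\ge1$, with $\sum_ke^{-\mu(k)}\le2$;
\item sets $B(k)$ that separate $D$, where $B(k)$ may depend on what the specialist knows and has decided just before its $k$-th step.
\end{itemize}
The monitor keeps counters $m_1,\dots,m_M$, initially $0$. At step $k$ of the specialist, it increases $m_i$ by one for each $i\in B(k)$ with $S_i^D(m_i)<\mu(k)$. Its \emph{score} is $\min_iS_i^D(m_i)$.

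Let $\mu_i^*$ be the largest $\mu(k)$ with $k\le T$ and $i\in B(k)$, or $0$ if there is none. The \emph{overhead} of the monitor is
\begin{equation}\label{omega}
\omega_D:=\sum_i\Exp_D\bigl[(\mu_i^*-Y_i^D)^+\bigr].
\end{equation}
It measures the evidence that the monitor requests and that the specialist would never have collected.

\subsection{The merged policy}
Suppose that $\delta:=Q/h\le1/2$, and that each $D\in\cP$ has a specialist $\pi_D$ with a monitor. We describe the policy for $\alpha\le\beta$. If $\beta<\alpha$, the roles of anomalous and non-anomalous sources are exchanged.

\emph{Stage 1.} All specialists and monitors read the \emph{same} sequences $X_i(1),X_i(2),\dots$, each from the beginning and at its own pace. At each time instance, a set $D$ with the highest score is selected, and its specialist and monitor make one step. A source is actually sampled only if one of them needs an observation that has not yet been taken, so at most one observation per source is taken. The stage ends when a specialist stops. We denote its index by $\hat A$ and its decision by $\hat\Delta$.

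\emph{Stage 2.} Set $G:=[M]$ with probability $\theta:=1\wedge(4\delta/\beta)$, and $G:=\hat\Delta$ otherwise. Sample all sources, and let $\tilde S_i^D$ be the walks formed from the new observations. Continue until one of the following occurs:
\begin{enumerate}
\item[(a)] $\tilde S_i^{\hat\Delta}\ge\log(2Q)$ for all $i\in G$, in which case $\Delta:=\hat\Delta$;
\item[(b)] (a) fails and, for some $D\in\cP$, $\tilde S_i^D\ge h+\log(2M)$ for all $i$, in which case $\Delta:=D$.
\end{enumerate}

\emph{Stage 3.} Let $T'$ and $N'$ be the time and the number of observations used so far, and let $d_D:=(\Exp_D[N']/K-\Exp_D[T'])^+$. Take no observations for $\lceil d_{\hat A}/(1-\delta)\rceil$ time instances, and then declare $\Delta$.

\begin{theorem}\label{th:merge}
Suppose that $\cost_D(\pi_D)+\omega_D\le C_0h$ for all $D\in\cP$. Then the merged policy belongs to $\cC$, and
\[
\Exp_A[T]\le\cost_A(\pi_A)+C(1+\omega_A)\qquad\text{for every }A\in\cP .
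\]
\end{theorem}
\begin{IEEEproof} Appendix \ref{app:merge}. \end{IEEEproof}

\rem Several ingredients are classical: acting as if the best supported hypothesis were true \cite{Chernoff,KS}, sharing time among candidate procedures \cite{Levin}, and confirming a tentative decision with new data \cite{YI}. However, a separate learning phase with error probability $1/h$ would cost order $\log h$. We avoid this cost because the monitor of the true set mostly takes in advance observations that its specialist needs anyway.

\rem When $K=1$, any policy in $\cC$ can be executed one observation at a time, without idle instances. By \eqref{samp}, this does not increase $\Exp_A[T]$. Hence our results for $K=1$ also hold for the classical problem in which exactly one source is sampled at each time instance.

\section{Optimality up to an additive constant}\label{sec:opt}
\subsection{The main theorem}
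We set
\[
\Psi(h):=\sum_i\int|g_i|\,\log^+(|g_i|\wedge h)\,(f_{0i}+f_{1i})\,d\nu_i .
\]
By \eqref{KL} and dominated convergence, $\Psi(h)=o(\log h)$. Moreover, $\Psi$ is bounded if and only if every $|g_i|\log^+|g_i|$ is integrable under both hypotheses.

\begin{theorem}\label{th:main}
Assume \eqref{KL} and let $K\in(0,M]$. For all $\alpha,\beta\in(0,1/3]$:
\begin{enumerate}
\item[(i)] if $\ell<u$, then $\cR\le C\bigl(1+\log^+((\alpha\vee\beta)h)\bigr)$;
\item[(ii)] if $\ell=u$, then $\cR\le C(1+\Psi(h))$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof} Appendix \ref{app:main}. \end{IEEEproof}

\rem The bound in (i) is $O(1)$ whenever $|\log\alpha|$ and $|\log\beta|$ are comparable, and it remains so even for $\alpha=e^{-1/\beta}$.

\subsection{Sharpness}
The next theorem shows that the bound in (i) has the right order for all small $\alpha$ and $\beta$, and that in neither part can the regret be made to vanish.

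\begin{theorem}\label{th:sharp}
Let $K=1$ and $s:=1/10$. Suppose that each source is Bernoulli, with parameter $e^s/(1+e^s)$ if it is anomalous and $1/(1+e^s)$ otherwise. For all sufficiently small $\alpha,\beta$:
\begin{enumerate}
\item[(i)] if $M=2$, $\ell=0$, $u=2$, then $\cR\ge c\bigl(1+\log^+((\alpha\vee\beta)h)\bigr)$;
\item[(ii)] if $M=3$, $\ell=u=1$, then $\cR\ge c$.
\end{enumerate}
\end{theorem}

When $\ell=u$, neither the rate $o(\log h)$ nor the $x\log x$ condition can be improved.

\begin{theorem}\label{th:moment}
Let $M=3$, $\ell=u=2$, $K=1$, and let $\psi\ge0$ satisfy $\psi(x)=o(\log x)$ as $x\to\infty$.
\begin{enumerate}
\item[(i)] There are densities satisfying \eqref{KL} for which $\cR\ge\psi(h)$ along a sequence $h\to\infty$.
\item[(ii)] There are densities satisfying \eqref{KL}, with every $|g_i|\psi(|g_i|)$ integrable under both hypotheses, for which $\cR$ is unbounded.
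\end{enumerate}
\end{theorem}
\begin{IEEEproof} Both theorems are proved in Appendix \ref{app:sharp}. \end{IEEEproof}

\subsection{Reduction to a first-passage problem}
Fix $A\in\cP$ and set $U:=\min_{i\in A}Y_i^A$ and $V:=\min_{i\notin A}Y_i^A$. Let $\cG_A$ be the set of all $(p,q)\in\mathbb R^2$ such that
\begin{equation}\label{G}
p\ge b\ \text{ if }|A|>\ell,\qquad q\ge a\ \text{ if }|A|<u,\qquad p+q\ge h\ \text{ if }0<|A|<M.
\end{equation}
If $A=\emptyset$ we take $U=p=0$, and if $A=[M]$ we take $V=q=0$. An \emph{$A$-passage policy} is one that stops only when $(U,V)\in\cG_A$, and then declares $A$. Let $\cW_A$ be the infimum of $\cost_A$ over these policies. This control problem involves only the measure $\Pro_A$.

\begin{lemma}\label{lem:pass}
\begin{enumerate}
\item[(i)] An $A$-passage policy satisfies \eqref{err}, and under $\Pro_{A'}$, $A'\ne A$, it stops with probability at most $\alpha\vee\beta$.
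\item[(ii)] A policy that satisfies \eqref{err} and stops $\Pro_A$-a.s.\ can be continued to an $A$-passage policy, at an extra expected time and number of observations of at most $C(1+(\alpha+\beta)h)$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:W}
Suppose that $(\alpha\vee\beta)h\le1$, and that either $\ell<u$ or $\Psi$ is bounded. Then $|\cJ_A-\cW_A|\le C$ for every $A$. Moreover, any $D$-passage policies that never idle and have cost at most $\cW_D+C_0$, $D\in\cP$, can be merged into a policy with $\Exp_A[T]\le\cJ_A+C$ for every $A$, provided that $h\ge2Q$.
\end{corollary}
\begin{IEEEproof} Both results are proved in Appendix \ref{app:main}, where the monitors are given explicitly. \end{IEEEproof}

\section{Explicit policies and the optimal performance}\label{sec:expl}
\subsection{Two cases that need no moment assumption}
In this subsection $(\alpha\vee\beta)h\le1$. For $p,q\ge0$, the \emph{level policy} $(p,q)$ samples, in parallel, each $i\in A$ until $S_i\ge p$ and each $i\notin A$ until $S_i\ge q$. We write $\tau_i$ for the resulting sample sizes.

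Suppose that $\ell<|A|<u$ or $A\in\{\emptyset,[M]\}$. Then every $A$-passage policy takes from each source at least as many observations as the level policy $(b,a)$. The latter is therefore optimal, and by Corollary \ref{cor:W}
\[
\cJ_A=\max\Bigl\{\Exp_A\bigl[\max_i\tau_i\bigr],\ \frac1K\sum_i\Exp_A[\tau_i]\Bigr\}+O(1).
\]

Suppose next that $K=M$, and take any $A$-passage policy. Applying \eqref{raise} below to its unread observations gives a random $n\ge T$, with $\Exp_A[n-T]\le C$, at which every $S_i(n)$ exceeds $Y_i$ by $2\log M$. The full-sampling rule of \cite{SF}, with the thresholds of \cite[Section III]{TF}, has stopped by time $n$. By Lemma \ref{lem:pass}(ii), it attains $\cJ_A+O(1)$. Thus, for familywise error rates, the finite variances assumed in \cite{LS} are not needed, even when $\ell=u$.

\subsection{The second term under finite variances}
For $p,q\ge0$, let $\sn_i(p,q):=p/I_i$ if $i\in A$ and $\sn_i(p,q):=q/J_i$ otherwise. Set $\st:=\max_i\sn_i$, $\sn:=\sum_i\sn_i$, and
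\begin{equation}\label{LP}
L_A:=\min\bigl\{\st(p,q)\vee(\sn(p,q)/K):\ (p,q)\in\cG_A,\ p,q\ge0\bigr\}.
\end{equation}
This is the first-order approximation of \cite{TF}, written as a linear program. In the rest of this section we assume that
\begin{equation}\label{var}
\int g_i^2(f_{0i}+f_{1i})\,d\nu_i<\infty\ \text{ for all }i,\qquad b=ra\ \text{ for a fixed }r>0.
\end{equation}
Then $L_A$ and the minimizers in \eqref{LP} are proportional to $h$. Source $i$ is \emph{saturated} at a minimizer if $\sn_i(p,q)=L_A$, that is, if it has to be sampled all the time. We call $A$ \emph{regular} if some minimizer has one of the following properties:
\begin{enumerate}
\item[(R1)] at most one source is saturated;
\item[(R2)] exactly two sources, $i^*\in A$ and $j^*\notin A$, are saturated, and those of the constraints $p\ge b$, $q\ge a$ that are present in \eqref{G} hold strictly.
\end{enumerate}
Under (R2) we define the \emph{race policy}. It samples $i^*$ and $j^*$ at every time instance until the sum of their walks reaches $h$. Meanwhile, it samples another source in $A$ (resp.\ $A^c$) exactly when its walk is below that of $i^*$ (resp.\ $j^*$). Afterwards it samples all sources until $(U,V)\in\cG_A$.

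\begin{theorem}\label{th:exp}
Assume \eqref{var} and let $h\to\infty$.
\begin{enumerate}
\item[(i)] If $A$ is regular, then $\cJ_A=L_A+O(1)$. The cost $L_A+O(1)$ is attained by the level policy $(p,q)$ under (R1), and by the race policy under (R2).
\item[(ii)] Otherwise, $c\sqrt h\le\cJ_A-L_A\le C\sqrt h$ for all large $h$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof} Appendix \ref{app:exp}. \end{IEEEproof}

\rem Every $A$ is regular when $K<2$, because two saturated sources would give $\sn\ge2L_A$. Every $A$ is also regular, for all $K$, when $\ell=u$, the $I_i$ are distinct and the $J_i$ are distinct. In these setups all specialists and monitors are explicit. In the homogeneous setup $I_i=I$, $J_i=J$, with $\ell=u\ge2$ and $\ell/I<(M-\ell)/J$, the correction is bounded for $K<\ell$ and of order $\sqrt h$ for $K\ge\ell$. Under full sampling, the dichotomy between $1$ and $\sqrt h$ is known \cite{DTV,LS}.

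\subsection{Probabilistic sampling rules}
The rules of \cite[Corollary 5.1]{TF} draw the sampled set from a law that depends only on the current estimate $D$ of the anomalous subset. They include source $i$ with a probability $c_i^*(D)$, and $c_i^*(A)\kappa_i$ is constant on each side of $A$. It is proved there that, under $\Pro_A$, the time $\sigma$ from which the estimate remains equal to $A$ has an exponentially decaying tail.

\begin{proposition}\label{prop:prob}
Assume \eqref{var} and $K\le1$, and suppose that two sources on the same side of $A$ have $c_i^*(A)>0$. Then, for large $h$, every policy in $\cC$ that uses such a sampling rule has $\Exp_A[T]\ge\cJ_A+c\sqrt h$.
\end{proposition}
\begin{IEEEproof} Appendix \ref{app:exp}. \end{IEEEproof}

\section{Conclusions and extensions}\label{sec:con}
For every sampling budget and all bounds on the number of anomalies, not knowing the anomalous subset costs only a bounded amount of expected time, under conditions that cannot be weakened in general. Two questions are not answered here. First, we have not identified the coefficient of $\sqrt h$ in Theorem \ref{th:exp}(ii), nor explicit specialists for every non-regular subset. Second, our policies use the freedom given by \eqref{samp} to vary the number of sampled sources over time. We do not treat the problem in which at most $K$ sources may be sampled at each time instance, when $1<K<M$.

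\appendices
\renewcommand{\thelemma}{\Alph{section}.\arabic{lemma}}

\section{}\label{app:aux}
In this Appendix we collect two auxiliary lemmas. Here and below, $\Pro$ and $\Exp$ refer to a fixed $A\in\cP$. We use freely Wald's identities, the other basic facts on stopped random walks in \cite{Gut}, and the fact that the observations a policy has not read when it stops are independent of the past and have their original law.

\begin{lemma}\label{lem:xi}
There is a $\gamma>0$ such that
\[
\zeta:=\max_i\sup_{k\ge0}(-S_i(k)),\qquad \xi:=\max_i\sup_{k\ge0}(\gamma k-S_i(k))
\]
satisfy $\Pro(\zeta\ge x)\le Me^{-x}$ and $\Pro(\xi\ge x)\le Me^{-x/2}$ for all $x\ge0$.
\end{lemma}
\begin{IEEEproof}
We have $\Exp[e^{-S_i(1)}]=1$ and $\Exp[e^{-S_i(1)/2}]=\int\sqrt{f_{0i}f_{1i}}\,d\nu_i<1$. Hence, for small $\gamma$, both $e^{-S_i(k)}$ and $e^{(\gamma k-S_i(k))/2}$ are nonnegative supermartingales. Apply the maximal inequality to each of them.
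\end{IEEEproof}

Note that $0\le\zeta\le\xi$ and
\begin{equation}\label{raise}
S_i(k)\ge x\quad\text{for all }i\text{ and all }k\ge(x+\xi)/\gamma .
\end{equation}
Applied to the unread observations, this gives the \emph{raising bound}: after a policy stops, any chosen walks can be raised by an amount $x\ge0$ that depends on the past, at an extra expected time and number of observations of at most $C(1+\Exp[x])$.

For $x\ge1$, define
\[
\eta(x):=x^{-1/4}+\sum_i\int_{\{|g_i|>x^{1/4}\}}|g_i|\,(f_{0i}+f_{1i})\,d\nu_i .
\]
This function decreases to $0$ and satisfies $x\eta(x)\ge1$. By monotonicity and Fubini's theorem,
\begin{equation}\label{etaPsi}
\eta(h)\log h\le\int_1^h\frac{\eta(x)}x\,dx\le4+4\Psi(h).
\end{equation}

\begin{lemma}\label{lem:eta}
Let $x\ge1$ and $y\ge0$.
\begin{enumerate}
\item[(i)] If a policy has $\Exp[N_i]\le C_0x$, then $\Exp|Y_i-\kappa_iN_i|\le Cx\eta(x)$.
\item[(ii)] $\Exp[\tau_i(y)]\le y/\kappa_i+C(x+y)\eta(x)$. If $y\le x$, then $\Exp|\tau_i(y)-y/\kappa_i|\le Cx\eta(x)$.
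\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) Split each increment according to whether its absolute value exceeds $x^{1/4}$, and center both parts. By Wald's identities, the stopped sum of the small parts has second moment at most $x^{1/2}\Exp[N_i]$, and that of the large parts has absolute mean at most $2\eta(x)\Exp[N_i]$.

(ii) The overshoot $S_i(\tau_i(y))-y$ is at most $x^{1/4}$ plus the sum of the absolute values of the large increments. Its mean is thus at most $x^{1/4}+\eta(x)\Exp[\tau_i(y)]$, and $\Exp[\tau_i(y)]\le C(1+y)$ by \eqref{raise}. The first claim now follows from Wald's identity, and the second from (i).
\end{IEEEproof}

\section{}\label{app:merge}
\begin{IEEEproof}[Proof of Theorem \ref{th:merge}]
The complete run of each specialist and its monitor is a function of the sequences $X_i$ and of its own randomization. The schedule only determines how much of that run is executed.

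\emph{Cost of Stage 1.} The score of $A$ is never below $-\zeta$. So a set $D\ne A$ is selected only when its counters satisfy $S_i(m_i)=-S_i^D(m_i)\le\zeta$ for all $i\in A\triangle D$, which forces $m_i\le2\xi/\gamma$ for these $i$. If $\mu(k)>\zeta$, then the $k$-th step of $D$ increases the counter of every $i$ in the nonempty set $B(k)\cap(A\triangle D)$, because $S_i^D\le\zeta$. Hence $D$ makes at most
\[
|\{k:\mu(k)\le\zeta\}|+M(1+2\xi/\gamma)
\]
steps. By Lemma \ref{lem:xi} and $\sum_ke^{-\mu(k)}\le2$, the mean of this number is at most $C$.

The counter $m_i$ of the monitor of $A$ never passes $\tau_i(\mu_i^*)$. So the number of observations from source $i$ that this monitor reads and $\pi_A$ does not is at most the number needed to raise $S_i$ by $(\mu_i^*-Y_i)^+$ after $\pi_A$ stops. By the raising bound, Stage 1 has cost at most $\cost_A(\pi_A)+C(1+\omega_A)$.

\emph{Errors.} By a union bound over the specialists, $\hat\Delta$ contains a false alarm with probability at most $Q\alpha$, and a missed detection with probability at most $Q\beta$. Since $\Pro(\hat A\ne A)\le\delta$, the latter probability is also at most $\beta+\delta$.

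Rule (b) gives a wrong decision with probability at most $Me^{-h}/(2M)=\alpha/2$. If $\hat\Delta$ misclassifies a source in $G$, then (a) occurs with conditional probability at most $1/(2Q)$. As $G\supseteq\hat\Delta$, the false alarm probability is at most $\alpha/2+\alpha/2$. If $\theta=1$, the missed detection probability is likewise at most $\beta/2+\alpha/2\le\beta$. If $\theta<1$, it is at most
\[
(\beta+\delta)(1-\theta/2)+\alpha/2\le\beta-\delta+\alpha/2\le\beta ,
\]
because $\alpha=e^{-h}\le\delta$.

\emph{Cost of Stage 2.} By \eqref{raise}, its conditional expected duration is at most $C$ if $\hat\Delta$ agrees with $A$ on $G$, and at most $Ch$ otherwise. The second case has probability at most $Q\alpha+\theta Q\beta\le C/h$. Therefore
\begin{equation}\label{two}
\Exp[T']+d_A=\max\{\Exp[T'],\Exp[N']/K\}\le\cost_A(\pi_A)+C(1+\omega_A).
\end{equation}

\emph{Stage 3.} By \eqref{two}, $d_D\le Ch$ for every $D$. Since $\Pro(\hat A=A)\ge1-\delta$, the expected waiting time is at least $d_A$, which gives \eqref{samp}. It is also at most $d_A/(1-\delta)+1+C\delta h\le d_A+C$. Together with \eqref{two}, this completes the proof.
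\end{IEEEproof}

\section{}\label{app:main}
In this Appendix we prove Lemma \ref{lem:pass}, Theorem \ref{th:main} and Corollary \ref{cor:W}. Consider a policy that satisfies \eqref{err} and stops $\Pro_A$-a.s. If it declares $A$ with probability at most $e^{-x_0}$ under $\Pro_{A'}$, then \eqref{com} gives
\begin{equation}\label{tail}
\Pro_A(\Lambda_{A,A'}<x)\le\min\{e^x,\ \alpha+\beta+e^{x-x_0}\},\qquad x\in\mathbb R.
\end{equation}

\begin{IEEEproof}[Proof of Lemma \ref{lem:pass}]
(i) Let $s:=|A\setminus A'|$ and $s':=|A'\setminus A|$. Upon stopping,
\[
\Lambda_{A,A'}\ge(s\wedge s')(U+V)+(s-s')^+U+(s'-s)^+V.
\]
If $s>s'$ then $|A|>\ell$, and if $s'>s$ then $|A|<u$. Hence $\Lambda_{A,A'}\ge b$ if $s>0$, and $\Lambda_{A,A'}\ge a$ if $s'>0$. Now use \eqref{com}.

(ii) The condition $(U,V)\in\cG_A$ is a finite list of inequalities $\Lambda_{A,A'}\ge x_0$. Here $A'\in\cP$ arises from $A$ by removing, adding or exchanging one source, and $x_0$ is $b$, $a$ or $h$, respectively. In each case \eqref{tail} applies, and integrating it gives $\Exp[(x_0-\Lambda_{A,A'})^+]\le2+(\alpha+\beta)h$. It remains to raise all walks by the largest of these deficits.
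\end{IEEEproof}

By Lemma \ref{lem:xi}, a fixed-sample test with $\lceil Ch\rceil$ observations per source, followed by enough idle instances, belongs to $\cC$. Thus $\cJ_A\le Ch$ and $\cR\le Ch$, and we may assume from now on that $h$ is large.

\begin{IEEEproof}[Proof of Theorem \ref{th:main}(i)]
Let $B_A:=\{i:A\triangle\{i\}\in\cP\}$. This set is $A^c$ if $|A|=\ell$, it is $A$ if $|A|=u$, and it is $[M]$ otherwise. In each case it separates $A$.

Take a policy in $\cC$ with $\Exp_A[T]\le\cJ_A+1$, and write $\epsilon:=\alpha\vee\beta$. For $i\in B_A$, \eqref{tail} with $A'=A\triangle\{i\}$ yields
\[
\Exp[(\log h-Y_i)^+]\le1+\int_0^{\log h}(1\wedge3\epsilon e^x)\,dx\le2+\log^+(3\epsilon h).
\]
Continue the policy until $Y_i\ge\log h$ for all $i\in B_A$, without changing its decision. The new policy $\pi_A$ satisfies \eqref{err}, and its cost is at most $\cJ_A+C(1+\log^+(\epsilon h))$. It is an $A$-specialist: under $\Pro_{A'}$, a walk $S_i^A$ with $i\in B_A\cap(A\triangle A')$ ever reaches $\log h$ with probability at most $1/h$. We use the monitor
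\begin{equation}\label{mon1}
B(k):=B_A,\qquad\mu(k):=\log h+k/h .
\end{equation}
Then $\sum_ke^{-\mu(k)}\le1$ and $\omega_A\le M\,\Exp[T/h+\zeta]\le C$. Theorem \ref{th:merge} completes the proof.
\end{IEEEproof}

When $\ell=u$, a passage policy may collect its evidence on either side, and the monitor has to anticipate which. The next lemma shows that this is possible.

\begin{lemma}\label{lem:key}
Let $\ell=u$, and let $\pi$ be an $A$-passage policy that never idles and has cost at most $\cW_A+C_0$. Then $\pi$ has a monitor with $\mu(k)=2\log k$ and $\omega_A\le C(1+\Psi(h))$.
\end{lemma}
\begin{IEEEproof}
Both $A$ and $A^c$ separate $A$. The minimum in \eqref{LP} is attained on the segment $\Sigma:=\{p,q\ge0,\ p+q=h\}$. By Lemma \ref{lem:eta}(ii), the level policy $(p,q)\in\Sigma$ satisfies
\begin{equation}\label{level}
\Exp[T]\le\st(p,q)+Ch\eta(h),\qquad\Exp[N]\le\sn(p,q)+Ch\eta(h).
\end{equation}
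In particular, $\cW_A\le L_A+Ch\eta(h)$. Conversely, for any passage policy of finite cost, the point $(\bar p,\bar q):=((\Exp U)^+,(\Exp V)^+)$ lies in $\cG_A$, and Wald's identity gives
\begin{equation}\label{wald}
\Exp[T]\ge\Exp[N_i]\ge\sn_i(\bar p,\bar q)\ \text{ for all }i,\qquad\text{hence}\qquad\cW_A\ge L_A .
\end{equation}
This argument for \eqref{wald} is valid for all $\ell\le u$.

The functions $F_\lambda:=\lambda\st+(1-\lambda)\sn/K$ are convex and homogeneous of degree one. By the minimax theorem, there is a $\lambda\in[0,1]$, independent of $h$, with $\min_\Sigma F_\lambda=L_A$. We distinguish two cases.

\emph{Case 1: for some such $\lambda$, $F_\lambda$ is not constant on $\Sigma$.} By convexity, $F_\lambda>L_A$ at an endpoint of $\Sigma$. By symmetry, suppose that this happens at $p=0$. Then there is a $c_1>0$ such that
\[
F_\lambda(p,q)\ge(p+q)\bigl(L_A/h+c_1\mathbf 1\{p\le c_1(p+q)\}\bigr)\qquad\text{for all }p,q\ge0.
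\]
We apply this to the random point $p:=\min_{i\in A}I_iN_i$, $q:=\min_{i\notin A}J_iN_i$. It satisfies $F_\lambda(p,q)\le\lambda T+(1-\lambda)N/K$, so $\Exp[F_\lambda(p,q)]\le L_A+Ch\eta(h)$. By Lemma \ref{lem:eta}(i), $\Exp|p-U|+\Exp|q-V|\le Ch\eta(h)$. Since $U+V\ge h$, it follows that
\[
\Pro(p+q<h/2)\le C\eta(h),\qquad\Exp[\,p+q;\ p\le c_1(p+q)]\le Ch\eta(h).
\]
Therefore $\Pro(p\le c_1h/2)\le C\eta(h)$, and so $\Pro(U\le c_1h/4)\le C\eta(h)$. Take $B(k):=A$. As $\log T\le\log h+T/h$ and $Y_i\ge-\zeta$, we obtain
\[
\omega_A\le C+2M\log h\;\Pro(U<2\log h)\le C(1+\eta(h)\log h),
\]
and \eqref{etaPsi} proves the claim.

\emph{Case 2: there is no such $\lambda$.} Since $\st$ has a kink inside $\Sigma$, we must have $\lambda=0$ and $\sn=KL_A$ on $\Sigma$. Moreover $\min_\Sigma\st<L_A$, since otherwise $\lambda=1$ would put us in Case 1. By \eqref{level} and \eqref{wald}, there are a $c_2>0$ and a level policy $\pi^0$ with
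\[
\Exp[T]\le\cW_A-c_2h,\qquad\Exp[N]/K\le\cW_A+Ch\eta(h).
\]
We claim that there is a $c_3\in(0,1)$ such that $\pi$ satisfies
\begin{equation}\label{claim}
\Pro(N_i\ge k,\ U\le\gamma k/4)\le C\eta(k)\qquad\text{for all }i\in A\text{ and integers }1\le k\le c_3h.
\end{equation}

To prove this, define a policy $\pi'$ as follows. It runs $\pi$, but it \emph{simulates} the first $k$ increments of $S_i$ from their law under $\Pro_A$, instead of observing them. The simulated run has the same law under $\Pro_A$ as a real one, and we keep the notation $S_i,N_i,Y_i,U$ for it. This saves $n:=N_i\wedge k$ observations, and the real walk of source $i$ ends at $Y_i-S_i(n)$. Then $\pi'$ raises the real walk by
\[
d:=\bigl(S_i(n)-(Y_i-U)\bigr)^+=S_i(n)^+-Z,\qquad Z:=S_i(n)^+\wedge(Y_i-U)\ge0.
\]
The real walk is now at least $U$, so $\pi'$ is a passage policy. We have $\Exp[S_i(n)^+]\le\kappa_i\Exp[n]+\Exp[\zeta]$. By Lemma \ref{lem:eta}(ii) with $x=k$, the time and sample size of $\pi'$ satisfy, for some constant $C_1$,
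\[
\Exp[T']\le\cW_A+C_1k,\qquad\Exp[N']/K\le\cW_A-\Exp[Z]/(K\kappa_i)+Ck\eta(k).
\]

Now use $\pi^0$ with probability $\vartheta:=2C_1k/(c_2h)$, and $\pi'$ otherwise. We choose $c_3$ so that $\vartheta\le1/2$. This mixture is a passage policy with expected time below $\cW_A$, so its expected sample size is at least $K\cW_A$. Hence
\[
\Exp[Z]\le Ck\eta(k)+C\vartheta h\eta(h)\le Ck\eta(k).
\]
On the event $\{N_i\ge k,\ U\le\gamma k/4,\ \xi\le\gamma k/2\}$, both $S_i(k)$ and $Y_i$ are at least $\gamma k/2$, and so $Z\ge\gamma k/4$. Markov's inequality and Lemma \ref{lem:xi} give \eqref{claim}. By symmetry, \eqref{claim} also holds for $i\notin A$, with $V$ in place of $U$.

Let $B(k)$ be the side that contains the source most often sampled by $\pi$ in its first $k$ steps, with ties broken by index. That source is sampled at least $k/M$ times, because $\pi$ never idles. Thus, for $j\in A$,
\[
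(\mu_j^*-Y_j)^+\le2\log M+\zeta+\sum_{i\in A}(2\log^+N_i-U^+)^+ .
\]
For $i\in A$ we have
\[
\Exp[(2\log^+N_i-U^+)^+]=\int_1^\infty\Pro(N_i>x,\ U<2\log x)\,\frac{2\,dx}x .
\]
When $x$ is larger than a constant and $\lceil x\rceil\le c_3h$, the probability is at most $C\eta(x)$ by \eqref{claim}. For larger $x$ it is at most $Ch/x$ by Markov's inequality. By \eqref{etaPsi}, the integral is at most $C(1+\Psi(h))$. The sources $j\notin A$ are treated in the same way.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}(ii) and Corollary \ref{cor:W}]
In both statements $(\alpha\vee\beta)h\le1$. By Lemma \ref{lem:pass}, passage policies are then specialists, and $\cW_A\le\cJ_A+C$. Deleting idle instances does not increase the cost, so there are passage policies that never idle and have cost at most $\cW_A+1$.

If $\ell=u$, we equip the passage policies with the monitors of Lemma \ref{lem:key}. If $\ell<u$, we use \eqref{mon1}. Its overhead is bounded because $Y_i\ge a\wedge b\ge\log h$ for $i\in B_A$. In either case Theorem \ref{th:merge} gives a policy in $\cC$ with
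\[
\cJ_A\le\Exp_A[T]\le\cW_A+C(1+\omega_A)\le\cJ_A+C(1+\omega_A)\qquad\text{for every }A,
\]
which proves both statements.
\end{IEEEproof}

\section{}\label{app:sharp}
In this Appendix we prove the lower bounds on the regret. Let $\mathsf H$ be the binary entropy function. If $\Exp_A[T]<\infty$ and $F$ is as in \eqref{com}, then Wald's identity and the data processing inequality give
\begin{equation}\label{dpi}
\sum_{i\in A\triangle A'}\kappa_i\,\Exp_A[N_i]\ge\Pro_A(F)\,|\log\Pro_{A'}(F)|-\mathsf H(\Pro_A(F)).
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{th:sharp}]
Here $|g_i|=s$, and all the $I_i$ and $J_i$ have a common value $I$.

(i) By symmetry let $\alpha\le\beta$, so that $h=b$. The terms $o(1)$ below vanish as $\beta\to0$, uniformly in $\alpha$. Consider two policies that take at most one observation at a time.
\begin{itemize}
\item The first declares $\emptyset$ at once with probability $\beta$. Otherwise it samples each source until $S_i^{\{1,2\}}\ge b$, and declares $\{1,2\}$.
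\item The second samples source 2 until $S_2^{\{1\}}\ge a$. It then declares $\emptyset$ with probability $\beta$. Otherwise it samples source 1 until $S_1^{\{1\}}\ge b$, and declares $\{1\}$.
\end{itemize}
A walk with the wrong sign ever reaches $x$ with probability at most $e^{-x}$. So both policies belong to $\cC$, and
\[
I\cJ_{\{1,2\}}\le2(1-\beta)b+2s+o(1),\qquad I\cJ_{\{1\}}\le a+(1-\beta)b+2s.
\]

Take any policy in $\cC$ for which $\rho:=I\max_A(\Exp_A[T]-\cJ_A)$ is finite. By symmetry between the sources, we may assume that $y:=\Pro_{\{1,2\}}(\Delta=\{1\})\le\beta/2$. Under $\Pro_{\{1,2\}}$, the events $\{1\in\Delta\}$ and $\{2\in\Delta\}$ have probabilities at least $1-\beta+y$ and $1-\beta$. By \eqref{samp} and \eqref{dpi},
\[
I\,\Exp_{\{1,2\}}[T]\ge(2-2\beta+y)b-o(1),
\]
so $yb\le\rho+1$. Applying \eqref{dpi} with $A=\{1\}$ and $A'=\emptyset$, $A'=\{1,2\}$, we also get
\[
I\,\Exp_{\{1\}}[T]\ge(1-\beta)b+(1-2\beta)|\log y|-o(1).
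\]
Since $\beta a\to0$ and $\beta/y\ge2$, this implies
\[
\rho\ge(1-2\beta)\log(\beta/y)-2s-o(1)\ge\tfrac12\log(\beta/y).
\]
Thus $\rho\ge\frac12\log2$. Also $2\rho\ge\log(\beta b)-\log(1+\rho)$, which gives $\rho\ge\frac13\log(\beta b)$.

(ii) Sampling only source $i$ shows that $I\cJ_{\{i\}}\le h+s$. For any policy in $\cC$, one of the decisions $\{1\},\{2\}$, say $\{1\}$, has probability at most $e^{-h}/2$ under $\Pro_{\{3\}}$. By \eqref{dpi}, $I\,\Exp_{\{1\}}[T]\ge h+\log2-o(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:moment}]
Let $A:=\{1,2\}$ and $A':=\{1,3\}$. We construct a model in which telling $A$ from $A'$ requires early observations of source 2 or 3, while under $\Pro_A$ rare large jumps make it strictly better to postpone them.

Let $h_9:=1$, and consider positive sequences with
\begin{equation}\label{seq}
\epsilon_{10}\le10^{-3},\qquad\epsilon_{k+1}\le\epsilon_k/k,\qquad\epsilon_k\log h_k\ge k^3h_{k-1}\qquad(k\ge10).
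\end{equation}
We define three random variables $\chi_i$. For each $k\ge10$,
\[
\chi_1=2h_k\ \text{ with probability }\frac{\epsilon_k}{h_k},\qquad
\chi_3=kh_k\ \text{ with probability }\frac{3\epsilon_k}{8kh_k}.
\]
Their remaining mass, and all the mass of $\chi_2$, is placed on $\{-1,0,4\}$ so that $\Exp[e^{-\chi_i}]=1$ and the three means are $1,1,1/2$. Solving these two linear equations gives masses at $(-1,4)$ within $0.002$ of $(0.167,0.292)$ for $i=1,2$, and of $(0.083,0.146)$ for $i=3$.

Under $\Pro_A$, source $i$ produces copies of $\chi_i$. Under its other hypothesis, the mass at $x$ is multiplied by $e^{-x}$. Then $S_i^A$ has increments $\chi_i$, \eqref{KL} holds, and $I_3<0.25<0.4<J_2$. We will show that, for all large $k$,
\begin{equation}\label{goal}
\cR\ge\rho_k:=k^{-2}\epsilon_k\log h_k\qquad\text{when }h=h_k .
\end{equation}
This implies the theorem. For (i), take $\epsilon_k=1/k!$ and $h_k$ so large that \eqref{seq} holds and $\rho_k\ge\psi(h_k)$. For (ii), take $\epsilon_k=k^3h_{k-1}/\log h_k$, with $h_k$ so large that \eqref{seq} holds and $\epsilon_k(\psi(2h_k)+\psi(kh_k))\le2^{-k}$.

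We drop the index $k$ from $h_k,\epsilon_k,\rho_k$, and set $\Gamma:=kh_{k-1}$, $t:=\lfloor\sqrt h\rfloor$ and $m:=\lfloor(\log h)/10\rfloor$. Then $k\le\Gamma\le\rho\le\log h$ and $\epsilon\ge k^3/\log h$. The values of the $\chi_i$ that exceed $\Gamma$ are exactly those with index at least $k$, and we call them \emph{large}.

Suppose that \eqref{goal} fails along a subsequence. Take policies in $\cC$ whose excess over $\cJ_D$ is below $\rho$ for every $D$, and execute them one observation at a time, so that $T=N$.

\emph{Step 1: source 2 or source 3 is sampled early.} Sampling only source 2 gives $\cJ_{A'}\le(h+1)/J_2$. By \eqref{dpi} and $I_3<J_2$, our policy has $\Exp_{A'}[N_2+N_3]\ge h/J_2-C$. Hence $\Exp_{A'}[N_1]\le\rho+C$. The event
\[
F_0:=\{T\ge t,\ N_2(t)<m,\ N_3(t)<m\}
\]
forces $N_1\ge t-2m$, so $\Pro_{A'}(F_0)\le h^{-1/3}$. On $F_0$, the log-likelihood ratio of $\Pro_A$ to $\Pro_{A'}$ at time $t$ is at most $\max_{n\le m}S_2(n)+\max_{n\le m}S_3(n)$. By the strong law, this is below $2m$ with $\Pro_A$-probability tending to one. Therefore $\Pro_A(F_0)\le e^{2m}h^{-1/3}+o(1)\to0$.

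From now on we work under $\Pro_A$. Since $K=1$, a passage policy that takes one observation at a time belongs to $\cC$ and has cost $\Exp[N]$. So $\cJ_A\le\cW_A$, and by Lemma \ref{lem:pass}(ii) we may continue our policy to a passage policy $\pi$ with
\begin{equation}\label{near}
\Exp[N]\le\cW_A+\rho+C.
\end{equation}
The continuation has bounded mean length, and $\pi$ needs order $h$ observations by the strong law. So the original policy stops before $t$ with vanishing probability. Along a further subsequence, therefore,
\begin{equation}\label{early}
\Pro(N_i(t)\ge m)\ge1/3\qquad\text{for a fixed }i\in\{2,3\}.
\end{equation}

\emph{Step 2: sources 1 and 3 are both sampled order $h$ times.} By Wald's identity, a passage policy of finite cost has $\Exp[N]=2h+\Exp[w]$, where
\[
w:=(Y_1+Y_3-h)+(Y_2+Y_3-h),
\]
and both summands are nonnegative.

Consider first the policy that samples source 1 until $Y_1\ge h/2$, then source 3 until $Y_1+Y_3\ge h$, and then source 2 until $Y_2+Y_3\ge h$. Let $z$ be its last increment from source 3, or $0$ if there is none. Then $w\le(Y_1-h)^++2z+4$. As $\tau_1(h/2)/h\to1/2$ and $\tau_3(h/2)/h\to1$ almost surely and in mean,
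\begin{align*}
\Exp[z]&\le\Gamma+\Exp[\tau_3(h/2)]\sum_{j\ge k}\tfrac38\epsilon_j=(\tfrac38+o(1))\,\epsilon h,\\
\Exp[(Y_1-h)^+]&\le\sum_{j\ge k}\frac{\epsilon_j}{h_j}\,\Exp\sum_{0\le n<\tau_1(h/2)}(S_1(n)^++2h_j-h)=(\tfrac18+\tfrac12+o(1))\,\epsilon h.
\end{align*}
By \eqref{near}, our policy $\pi$ thus has $\Exp[w]\le(11/8+o(1))\epsilon h$.

For a matching lower bound, let $\sigma_1$ (resp.\ $\sigma_3$) be the index of the first increment of $S_1$ equal to $2h$ (resp.\ of $S_3$ equal to $kh$). Let $H_j:=\{\sigma_j\le N_j\}$ and
\[
\Xi:=\zeta+\sum_{j=1,3}\ \sup_{n\ge\sigma_j}(S_j(\sigma_j)-S_j(n)),
\]
so that $\Exp[\Xi]\le C$. Considering separately the events $H_3$, $H_1\setminus H_3$ and their complement, we see that
\[
w\ge\mathbf 1_{H_1}(S_1(\sigma_1)-h)+\mathbf 1_{H_3}(2k-2)h-4\Xi.
\]
The decision to take an observation is independent of its value. Hence
\[
\frac{\Exp[w]}{\epsilon h}\ge\Exp\Bigl[\frac1{h^2}\sum_{0\le n<N_1\wedge\sigma_1}(S_1(n)+h)+\frac34\Bigl(1-\frac1k\Bigr)\frac{N_3\wedge\sigma_3}h\Bigr]-o(1).
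\]
Here $\sigma_j/h\to\infty$ in probability, and the sum of the negative parts of the $S_1(n)$ is integrable. The pair $(N_1/h,N_3/h)$ is tight. Let $(x,y)$ be one of its limits in law. By the strong law $x+y/2\ge1$, and by Fatou's lemma
\[
\frac{11}8\ge\Exp\Bigl[\frac{x^2}2+x+\frac{3y}4\Bigr]=\frac{11}8+\Exp\Bigl[\frac12\Bigl(x-\frac12\Bigr)^2+\frac32\Bigl(x+\frac y2-1\Bigr)\Bigr].
\]
Thus $N_1/h\to1/2$ and $N_3/h\to1$ in probability.

If $F$ is determined at time $t$, then $\Pro(F\cap H_1)\ge(\epsilon/h)\,\Exp[(N_1\wedge\sigma_1-t)^+;F]$, and similarly for $H_3$. Since also $\Pro(\Xi>h/4)\le C/h$, every such $F$ with $\Pro(F)\ge1/4$ satisfies, for large $k$,
\begin{equation}\label{jump}
\Pro(F\cap H_1\cap\{\Xi\le h/4\})\ge c\epsilon,\qquad\Pro(F\cap H_3\cap\{\Xi\le h/4\})\ge c\epsilon/k.
\end{equation}

\emph{Step 3: postponing the early observations.} With $i$ as in \eqref{early}, we run $\pi$ with the first $m$ increments of $S_i$ simulated, as in Lemma \ref{lem:key}. This saves $n:=N_i\wedge m$ observations, and leaves the real walk short by at most $d:=S_i(n)^+$. We complete the run to a passage policy, whose sample size we denote by $N'$.

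Suppose that $i=2$. We stop if $Y_2-d+Y_3\ge h$. Otherwise we raise $S_2$ by $d$, which takes at most $d+4$ observations on average. Let $F:=\{N_2(t)\ge m,\ S_2(m)\ge m/2\}$, so that $\Pro(F)\ge1/4$. On the second event in \eqref{jump} we have $d\ge m/2$ and $Y_2-d+Y_3\ge kh-h/2-4m\ge h$. As $\Exp[d]\le\Exp[n]+C$,
\[
\Exp[N']\le\Exp[N]+C-c\epsilon m/k.
\]

Suppose that $i=3$. Let $\bar S$ be the walk $S_3$ with its large increments replaced by $0$, and let $\bar\kappa\in[0.4,0.5]$ be its drift. Its increments dominate those of a fixed walk with bounded increments and positive drift, so $\Exp[\bar S(n)^+]\le\bar\kappa\Exp[n]+C$. We distinguish three situations.
\begin{itemize}
\item If a simulated increment was large, we sample source 3 until passage. This has probability at most $\epsilon m/(kh)$, and the deficit is at most $h$ plus a variable of bounded mean. The contribution to $\Exp[N']$ is at most $C\epsilon m/k+C$.
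\item If none was large and $Y_1+Y_3-d<h$, we raise $S_3$ by $d=\bar S(n)^+$. This takes at most $(d+\Gamma)/\bar\kappa$ observations on average.
\item If none was large and $Y_1+Y_3-d\ge h$, we raise $S_2$ by $d$ instead. This takes at most $d+4\le(d+\Gamma)/\bar\kappa-d$ observations on average.
\end{itemize}
Let $F$ be the event that $N_3(t)\ge m$, $S_3(m)\ge m/4$, and no simulated increment is large. Again $\Pro(F)\ge1/4$. On the first event in \eqref{jump} we have $Y_1+Y_3-d\ge3h/2-m\Gamma\ge h$, so the third situation occurs with $d\ge m/4$. Hence
\[
\Exp[N']\le\Exp[N]+C\Gamma+C\epsilon m/k-c\epsilon m.
\]

Since $\epsilon m/k\sim k\rho/10$ and $\Gamma\le\rho$, in both cases \eqref{near} gives $\Exp[N']<\cW_A$ for large $k$. This contradicts the definition of $\cW_A$ and proves \eqref{goal}.
\end{IEEEproof}

\section{}\label{app:exp}
In this Appendix we assume \eqref{var}. By Corollary \ref{cor:W} and \eqref{wald}, $\cJ_A=\cW_A+O(1)$ and $\cW_A\ge L_A$. We use two known results.
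\begin{itemize}
\item For a random walk with positive drift and finite variance, the mean overshoot over a nonnegative level is bounded uniformly in the level \cite{Lorden}.
\item If a point violates each inequality of a feasible linear system by at most $e$, then it lies within distance $Ce$ of the solution set, where $C$ depends only on the coefficient matrix \cite{Hoffman}.
\end{itemize}
Also, because $(x-y)^+\le x^2/(4y)$ for $y>0$,
\begin{equation}\label{cheb}
\Exp[\cM^2]\le Ch\quad\Longrightarrow\quad\Exp[(|\cM|-ch)^+]\le C .
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{th:exp}]
\emph{Level policies.} Let $(p,q)$ be a minimizer and $\sn_i:=\sn_i(p,q)$. We have $\kappa_i\tau_i=\kappa_i\sn_i+O_i-\cM_i$, where the overshoot $O_i\ge0$ has bounded mean, and $\cM_i:=S_i(\tau_i)-\kappa_i\tau_i$ has mean zero and $\Exp[\cM_i^2]\le Ch$. Hence $\Exp[N]\le KL_A+C$ and $\Exp[T]\le L_A+C\sqrt h$. This gives the upper bound in (ii).

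Under (R1), choose $t$ with $\sn_j+ch\le t\le L_A-ch$ for all unsaturated $j$. By \eqref{cheb}, $\Exp[(\tau_j-t)^+]\le C$ for these $j$, and $\Exp[\tau_i\vee t]\le L_A+C$ for a saturated $i$. So $\Exp[T]\le L_A+C$.

\emph{The race policy.} Under (R2) we have $p+q=h$, since otherwise $(p,q)$ could be scaled down. Thus $L_A=h/(\kappa_{i^*}+\kappa_{j^*})$. In this part we index the increments by time. Let $\chi_i(n)$ be the increment that source $i$ contributes at time $n$ if it is sampled, and let $Y_i(n)$ be the value of its walk. Set $Z_n:=Y_{i^*}(n)+Y_{j^*}(n)$ and $T_0:=\inf\{n:Z_n\ge h\}$. Then $\Exp[T_0]\le L_A+C$.

Fix $i\in A\setminus\{i^*\}$ and let $G_n:=Y_i(n)-Y_{i^*}(n)$. We show that
\begin{equation}\label{gap}
\Exp|G_{T_0}|\le C.
\end{equation}
While $G$ stays nonnegative, $|G|$ has increments $-\chi_{i^*}$. While $G$ stays negative, $|G|$ has increments $\chi_{i^*}-\chi_i$. Both have negative mean. At time $k=1$, and at any time $k$ at which $G$ changes regime, $|G_k|\le y_k:=|\chi_i(k)|+|\chi_{i^*}(k)|+|\chi_{j^*}(k)|$.

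For either type of increment, start a walk from $y_k$ at time $k$. Let $\Phi_{k,n}$ be one plus its position at time $n$ if it has stayed nonnegative, and $0$ otherwise. Then $|G_n|$ is at most the sum of $\Phi_{k,n}$ over $1\le k\le n$ and the two types.

Given the increments at times $k,\dots,k+d$, the event $\{T_0=k+d\}$ confines $Z_{k-1}$ to an interval of length at most $y_{k+d}$, determined by those increments. By \eqref{raise} and the strong Markov property, $Z$ visits an interval of length $y$ at most $C(1+y)$ times on average. By independence and stationarity,
\[
\sum_{d\ge0}\sum_{k\ge1}\Exp[\Phi_{k,k+d};T_0=k+d]\le C\sum_{d\ge0}\Exp[\Phi_{1,1+d}(1+y_{1+d})]\le C+C\sum_{d\ge1}\Exp[\Phi_{1,d}].
\]
The last step uses $\Phi_{1,1+d}\le\Phi_{1,d}(1+y_{1+d})$ for $d\ge1$. For a walk with negative drift and finite variance at a position $x\ge0$, the function $(x+C_2)^2$ decreases in mean by at least $c(1+x)$ in one step, if $C_2$ is large. Hence the last series is at most $C\,\Exp[(y_1+C_2)^2]<\infty$. This proves \eqref{gap}, and the same argument applies on the side $A^c$.

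By \eqref{gap} and Wald's identity, $\Exp[N_i(T_0)]\le\sn_i+C$ for every $i$. Moreover, $Y_{i^*}(T_0)\ge p+\cM$ and $Y_{j^*}(T_0)\ge q-\cM$, where
\[
\cM:=\frac{\kappa_{j^*}Y_{i^*}(T_0)-\kappa_{i^*}Y_{j^*}(T_0)}{\kappa_{i^*}+\kappa_{j^*}},\qquad\Exp[\cM^2]\le Ch .
\]
The one-sided constraints in \eqref{G} hold at $(p,q)$ with slack of order $h$. By \eqref{cheb} and \eqref{gap}, the amount by which the walks must be raised at time $T_0$ to enter $\cG_A$ has bounded mean. So the race policy has cost at most $L_A+C$, and (i) is proved.

\emph{The lower bound in (ii).} Take a point $(p,q)$ in the relative interior of the set of minimizers. A source saturated there is saturated at every minimizer. Since $A$ is not regular, there are two such sources $i\ne j$ for which one of the following holds:
\begin{itemize}
\item they are on the same side;
\item $i\in A$, $j\notin A$, the minimizer is unique, and a one-sided constraint of \eqref{G} is tight at it.
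\end{itemize}
Consider a passage policy of cost $L_A+e$. We may assume that $e\le\sqrt h$. By \eqref{wald} and \cite{Hoffman}, $(\bar p,\bar q)$ lies within $Ce$ of a minimizer. If $i\in A$, this gives $\Exp[U]\ge\kappa_iL_A-Ce$, whereas $\Exp[Y_i]=\kappa_i\Exp[N_i]\le\kappa_i\Exp[T]\le\kappa_i(L_A+e)$. Thus
\begin{equation}\label{sat}
\Exp[Y_i-U]\le Ce,\qquad\Exp[T-N_i]\le Ce.
\end{equation}
The same holds for $j$, and with $V$ in place of $U$ for a source outside $A$.

In the second alternative, say that $q=a$ is tight. As $p$ cannot be decreased, either $p\ge b$ or $p+q\ge h$ is also present and tight. So $V\ge q$, and either $U\ge p$ or $U+V\ge p+q$. Since $\Exp[U]\le p+Ce$ and $\Exp[V]\le q+Ce$, we get $\Exp|U-p|+\Exp|V-q|\le Ce$.

In both alternatives, therefore, $\Exp|Y_i/\kappa_i-Y_j/\kappa_j|\le Ce$. By \eqref{sat}, the martingale
\[
\cM_n:=\Bigl(\frac{S_i(N_i(n))}{\kappa_i}-N_i(n)\Bigr)-\Bigl(\frac{S_j(N_j(n))}{\kappa_j}-N_j(n)\Bigr)
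\]
satisfies $\Exp|\cM_T|\le Ce$.

Upon stopping, some walk has reached a fixed positive multiple of $h$. By the strong law, $\Pro(T\le t)\to0$ for $t:=\lfloor c_4h\rfloor$, if $c_4$ is small. On $\{T>t\}$ we have $t-N_i(t)\le T-N_i$. So \eqref{sat} shows that $N_i(T\wedge t)/t\to1$ in probability, and likewise for $j$. By Anscombe's theorem \cite{Gut}, $\cM_{T\wedge t}/\sqrt t$ converges to a normal law, which is nondegenerate because $g_i$ is not constant. As $|\cM_n|$ is a submartingale and $\Exp[T]<\infty$,
\begin{equation}\label{clt}
\Exp|\cM_T|\ge\Exp|\cM_{T\wedge t}|\ge c\sqrt h .
\end{equation}
Hence $e\ge c\sqrt h$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:prob}]
Let $i,j$ be the two sources. We may assume that $\Exp[T]<\infty$. Continue the policy to a passage policy by Lemma \ref{lem:pass}(ii), which changes $T$, $N$ and the walks by amounts of bounded absolute mean. Let $(\bar p,\bar q)$ refer to the continued policy. From Wald's identity and $Y_i+Y_j=2(Y_i\wedge Y_j)+|Y_i-Y_j|$ we obtain
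\[
K\,\Exp[T]\ge\Exp[N]\ge\sn(\bar p,\bar q)+c\,\Exp|Y_i-Y_j|-C .
\]
Since $K\le1$, we have $\st\le\sn/K$, so $\sn(\bar p,\bar q)\ge KL_A$. Also $L_A\ge\cJ_A-C$, because $A$ is regular.

It remains to show that $\Exp|Y_i-Y_j|\ge c\sqrt h$. Since $c_i^*(A)\kappa_i=c_j^*(A)\kappa_j$, the process $S_i(N_i(n))-S_j(N_j(n))$ differs from a martingale $\cM_n$ by at most $C\sigma$, and $\Exp[\sigma]\le C$. After time $\sigma$, its increments are those of a fixed, centered, nondegenerate random walk. So $\cM_t/\sqrt t$ has a nondegenerate normal limit. As before, $\Pro(T\le t)\to0$ when $t$ is a small multiple of $h$. Thus \eqref{clt} holds, which completes the proof.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{CZ} K.~Cohen and Q.~Zhao, ``Active hypothesis testing for anomaly detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~3, pp. 1432--1450, 2015.
\bibitem{HCZ} B.~Huang, K.~Cohen, and Q.~Zhao, ``Active anomaly detection in heterogeneous processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, pp. 2284--2301, 2019.
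\bibitem{Chernoff} H.~Chernoff, ``Sequential design of experiments,'' \emph{Ann. Math. Statist.}, vol.~30, pp. 755--770, 1959.
\bibitem{KS} J.~Kiefer and J.~Sacks, ``Asymptotically optimum sequential inference and design,'' \emph{Ann. Math. Statist.}, vol.~34, pp. 705--750, 1963.
\bibitem{NAV} S.~Nitinawarat, G.~K. Atia, and V.~V. Veeravalli, ``Controlled sensing for multihypothesis testing,'' \emph{IEEE Trans. Autom. Control}, vol.~58, no.~10, pp. 2451--2464, 2013.
\bibitem{TF} A.~Tsopelakos and G.~Fellouris, ``Sequential anomaly detection under sampling constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023; arXiv:2111.09989.
\bibitem{TFord} A.~Tsopelakos and G.~Fellouris, ``Ordering sampling rules for sequential anomaly identification under sampling constraints,'' arXiv:2309.14528, 2023.
\bibitem{TFgen} A.~Tsopelakos and G.~Fellouris, ``Sequential anomaly identification with observation control under generalized error metrics,'' arXiv:2412.04693, 2024.
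\bibitem{TFM} A.~Tsopelakos, G.~Fellouris, and O.~Milenkovic, ``Sequential anomaly identification with sampling constraints for composite hypotheses,'' arXiv:2611.10921, 2026.
\bibitem{XF} Y.~Xing and G.~Fellouris, ``Active sequential signal detection with asynchronous decisions,'' arXiv:2604.04755, 2026.
\bibitem{Keener} R.~Keener, ``Second order efficiency in the sequential design of experiments,'' \emph{Ann. Statist.}, vol.~12, pp. 510--532, 1984.
\bibitem{LL} S.~P. Lalley and G.~Lorden, ``A control problem arising in the sequential design of experiments,'' \emph{Ann. Probab.}, vol.~14, pp. 136--172, 1986.
\bibitem{LS} J.~Liu and Y.~Song, ``Sequential multiple testing: A second-order asymptotic analysis,'' arXiv:2603.04685, 2026.
\bibitem{Levin} L.~A. Levin, ``Universal sequential search problems,'' \emph{Probl. Inf. Transm.}, vol.~9, no.~3, pp. 265--266, 1973.
\bibitem{YI} H.~Yamamoto and K.~Itoh, ``Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~6, pp. 729--733, 1979.
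\bibitem{SF} Y.~Song and G.~Fellouris, ``Asymptotically optimal, sequential, multiple testing procedures with prior information on the number of signals,'' \emph{Electron. J. Stat.}, vol.~11, pp. 338--363, 2017.
\bibitem{DTV} V.~P. Dragalin, A.~G. Tartakovsky, and V.~V. Veeravalli, ``Multihypothesis sequential probability ratio tests, Part II: Accurate asymptotic expansions for the expected sample size,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp. 1366--1383, 2000.
\bibitem{Gut} A.~Gut, \emph{Stopped Random Walks: Limit Theorems and Applications}, 2nd~ed. Springer, 2009.
\bibitem{Lorden} G.~Lorden, ``On excess over the boundary,'' \emph{Ann. Math. Statist.}, vol.~41, pp. 520--527, 1970.
\bibitem{Hoffman} A.~J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol.~49, pp. 263--265, 1952.
\end{thebibliography}
\end{document}
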